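\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmi}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[The Hurewicz property of endpoint maps]{A short proof of the Hurewicz property of endpoint maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Boarotto and Lerario: the endpoint map of a bracket generating affine control system of step $\sigma$ is a Hurewicz fibration in the $W^{1,p}$ topology for $1\le p<\sigma/(\sigma-1)$, and for every finite $p\ge1$ if there is no drift. The main step is one application of the smooth implicit function theorem, made after dividing the displacement by a power of the size of the control. The drift is just one more parameter in this equation. The proof also accounts for the effect of time rescaling on the drift, which the original argument omits.
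\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a smooth manifold of dimension $n$, let $x_0\in M$, and let $X_0,\dots,X_d$ be smooth vector fields on $M$. This note concerns the absolutely continuous curves $\gamma:I=[0,1]\to M$ that solve the affine control system
\begin{equation}\label{eq:control}
\dot\gamma=X_0(\gamma)+\sum_{i=1}^d u_iX_i(\gamma),\qquad \gamma(0)=x_0 .
\end{equation}
The field $X_0$ is the \emph{drift}, and $X_0=0$ is the subriemannian case. We impose H\"ormander's condition as in \cite{BL}: finitely many iterated brackets of $X_1,\dots,X_d$ span $TM$. Thus there is a least integer $\sigma\ge1$, the \emph{step}, such that the brackets of length at most $\sigma$ span every tangent space. We do not assume that $M$ is compact or that the fields are complete.

Fix $1\le p<\infty$ and write $L^p=L^p(I,\R^d)$. Following \cite{BL}, we identify a trajectory with its control. The space of trajectories $\Omega$ is then the open set of those $u\in L^p$ for which \eqref{eq:control} has a solution $\gamma_u$ on all of $I$, and its $W^{1,p}$ topology is the one induced by $L^p$. The \emph{endpoint map} is
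\[
F:\Omega\to M,\qquad F(u)=\gamma_u(1).
\]
A continuous map is a \emph{Hurewicz fibration} if it has the homotopy lifting property for all spaces. We reprove the main theorem of Boarotto and Lerario \cite[Theorem 4]{BL}, on which their results about horizontal loop spaces and geodesics rest, with the range of exponents given in their proof.

\begin{thmi}[The Hurewicz property]
Put $p_c=\infty$ if $X_0=0$ or $\sigma=1$, and $p_c=\sigma/(\sigma-1)$ otherwise. For $1\le p<p_c$, the map $F:\Omega\to M$ is a Hurewicz fibration in the $W^{1,p}$ topology.
\end{thmi}

With a drift some bound on $p$ is needed, by an example of Agrachev and Lee \cite{AL} discussed in \cite[Example 1]{BL}. We do not claim that the bound above is optimal.

The difficulty is that $F$ need not be a submersion. The proof in \cite{BL} uses a local cross-section made of commutators of flows. A bracket of length $k$ is produced by flowing for times $\pm|r|^{1/k}$. The Baker--Campbell--Hausdorff formula shows that the outcome is $C^1$ in $r$, and this function is then inverted. A drift requires a second family of commutators, taken from \cite{DR}, whose factors have specially chosen durations. In both cases the controls have pieces of variable length, whose continuity in $L^p$ has to be checked. The case $p=1$ is quoted from \cite{DR}.

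We avoid these steps by treating the size $\eps$ of the control and the direction $a\in\R^n$ of the displacement as independent variables. Let $Y_1,\dots,Y_n$ be brackets forming a local frame. Without drift, a step control on a fixed partition, polynomial in $(\eps,a)$, moves $x$ by
\[
\eps^\sigma\sum_j a_jY_j(x)+O(\eps^{\sigma+1}).
\]
After division by $\eps^\sigma$ this is a smooth map, and at $\eps=0$ it is a submersion in $a$. A drift acting for time $\eps^\sigma b$ only adds the parameter $b$. The ordinary implicit function theorem therefore gives a single cross-section, valid for all $p$, with or without drift. A root is taken only afterwards, when $\eps$ is chosen, and there continuity is enough.

The free parameter $b$ also fills a gap. In \cite[Proposition 3]{BL} a concatenated control is brought back to $I$ by a linear change of time, and the endpoint is asserted to be unchanged. This is true if $X_0=0$. In general the change of time multiplies the drift, and for zero controls the assertion reads $e^{(1+T)X_0}(x)=e^{X_0}(x)$. (We refer throughout to the arXiv version of February 2015, and have not compared it with the journal version.) Below we choose the duration first, then rescale the given control, and only then steer to the target, so the error is absorbed.

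\subsection{Related work}
The general scheme, which is to append a local cross-section and then apply Hurewicz's uniformization theorem, is not ours. It is that of Sarychev \cite{Sar}, who built on Smale \cite{Smale} and treated the uniform topology without drift; see also Ge \cite{Ge}. Dominy and Rabitz \cite{DR} introduced a drift, for $L^1$ controls with free final time, and the idea of making it harmless by letting it act very briefly is theirs. The cross-section of \cite{BL} was applied to free loops by Lerario and Mondino \cite{LM}. Caponio, Masiello and Suhr \cite{CMS} treat step two and corank one with a drift of controlled intensity; they use a fixed partition, as we do, together with Clarke's nonsmooth inverse function theorem.

Lemma \ref{lemma:word} is a version of the classical commutator formula. The induction with two time variables appears in \cite[Section 3]{AL} and \cite[Lemma 4.1]{GSZ}, and commutators with independent times are studied in \cite{RS}. For $\tau=0$, the bound in Proposition \ref{prop:cross} is the familiar H\"older estimate for the subriemannian distance \cite{NSW}. Dividing by a small parameter to desingularize an equation is also a standard device. Our contribution is to use it to obtain a cross-section of prescribed duration, and to derive the lifting in fixed time from it. None of the results just mentioned is used in the proof, apart from Hurewicz's theorem.

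\subsection{Structure of the paper}
Section \ref{sec:prelim} constructs the cross-section (Proposition \ref{prop:cross}), and Section \ref{sec:fibration} deduces the theorem. The Appendix recalls the standard Gronwall estimate for the dependence of a trajectory on its data.

\section{Lifting homotopies through the endpoint map}

\subsection{Preliminary results}\label{sec:prelim}
For $(x,\tau,u)\in M\times\R\times L^p$, let $E(x,\tau,u)$ be the value at time $1$, when it exists, of the solution of
\begin{equation}\label{eq:tau}
\dot\gamma=\tau X_0(\gamma)+\sum_{i=1}^d u_iX_i(\gamma),\qquad\gamma(0)=x .
\end{equation}
Thus $F(u)=E(x_0,1,u)$. The domain of $E$ is open and $E$ is locally Lipschitz (Lemma \ref{lemma:ode}). We write $e^X$ for the time-one flow of a vector field $X$.

Fix a point of $M$ and coordinates centered at it. By H\"ormander's condition and the Jacobi identity, there are brackets $Y_1,\dots,Y_n$, linearly independent at the origin, each of the form
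\begin{equation}\label{eq:bracket}
[X_{i_k},[\dots,[X_{i_2},X_{i_1}]\dots]],\qquad 1\le k\le\sigma,\quad 1\le i_1,\dots,i_k\le d .
\end{equation}
In the next two proofs all variables stay near $0$, and $O(\eps^m)$ denotes $\eps^m$ times a \emph{smooth} function of all of them. A \emph{word} is a composition
\begin{equation}\label{eq:word}
\phi=e^{t_NX_{i_N}}\circ\dots\circ e^{t_1X_{i_1}},\qquad 1\le i_j\le d,
\end{equation}
in which each $t_j$ is a polynomial in $(\eps,a)\in\R\times\R^n$ divisible by $\eps$. Compositions and inverses of words are words.

\begin{lemma}\label{lemma:word}
There is a word with $\phi(x)=x+\eps^\sigma\sum_{j=1}^n a_jY_j(x)+O(\eps^{\sigma+1})$.
\end{lemma}

\begin{proof}
For $m\ge1$, write $\phi\sim\eps^mA$ if $\phi(x)=x+\eps^mA(x)+O(\eps^{m+1})$, where the vector field $A$ does not depend on $\eps$. Suppose that $\phi\sim\eps^mA$ and $\psi\sim\eps^mB$, and let $h$ be a local diffeomorphism not depending on $\eps$. Taylor's formula gives
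\[
\phi\circ\psi\sim\eps^m(A+B),\qquad \phi^{-1}\sim-\eps^mA,\qquad h^{-1}\circ\phi\circ h\sim\eps^m\,h^*A .
\]
Hence, for $X\in\{X_1,\dots,X_d\}$ and a new variable $t$,
\[
\phi^{-1}\circ e^{-tX}\circ\phi\circ e^{tX}(x)=x+\eps^m\big((e^{tX})^*A-A\big)(x)+\eps^{m+1}R
\]
with $R$ smooth. At $t=0$ the left side equals $x$, so $R=O(t)$. Also $(e^{tX})^*A-A=t[X,A]+O(t^2)$. Setting $t=\eps$, we turn any word $\phi\sim\eps^mA$ into a word $\sim\eps^{m+1}[X,A]$.

If $Y_j$ is the bracket \eqref{eq:bracket}, put $m=\sigma-k+1$ and apply this step $k-1$ times, starting from $e^{\eps^ma_jX_{i_1}}\sim\eps^ma_jX_{i_1}$. The result is a word $\sim\eps^\sigma a_jY_j$. Compose these $n$ words.
\end{proof}

\begin{prop}[A cross-section of prescribed duration]\label{prop:cross}
Every point of $M$ is the center of a coordinate ball $W=\{|x|<\eta\}$, with $\eta<1/2$, for which there are a constant $C$ and a continuous map $V:W\times W\times(-\eta,\eta)\to L^\infty(I,\R^d)$ such that
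\[
E\big(x,\tau,V(x,y,\tau)\big)=y,\qquad \|V(x,y,\tau)\|_\infty\le C\big(|y-x|+|\tau|\big)^{1/\sigma}.
\]
\end{prop}

\begin{proof}
Write the word of Lemma \ref{lemma:word} as in \eqref{eq:word}, and cut $I$ into $N$ equal intervals. Let $w(\eps,a)$ be the control which, on the $j$-th interval, has $i_j$-th component $Nt_j$ and all other components zero. Then $E(x,\tau,w(\eps,a))$ is obtained by applying to $x$ the time-one flows of $\frac{\tau}{N}X_0+t_jX_{i_j}$, for $j=1,\dots,N$. It is smooth in $(x,\tau,\eps,a)$ and equals $\phi(x)$ at $\tau=0$, so it is $\phi(x)+O(\tau)$. Substituting $\tau=\eps^\sigma b$ gives
\[
E\big(x,\eps^\sigma b,w(\eps,a)\big)=x+\eps^\sigma\Psi,\qquad
\Psi=\sum_{j=1}^na_jY_j(x)+O(\eps)+O(b).
\]
The function $\Psi(x,\eps,b,a)$ is smooth. At the origin it vanishes and $\partial_a\Psi$ is invertible. By the implicit function theorem there is $\delta\in(0,1)$ such that the equation $\Psi=\xi$ has a smooth solution $a=a(x,\eps,b,\xi)$ for $|x|,|\eps|,|b|,|\xi|\le\delta$.

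Take $\eta=\delta^{\sigma+1}/3$. Given $x,y\in W$ and $|\tau|<\eta$, let $\rho=|y-x|+|\tau|$, so that $\rho<\delta^{\sigma+1}$. If $\rho=0$, put $V=0$. Otherwise put
\[
\eps=(\rho/\delta)^{1/\sigma},\qquad b=\tau/\eps^\sigma,\qquad \xi=(y-x)/\eps^\sigma,\qquad V=w\big(\eps,a(x,\eps,b,\xi)\big).
\]
Then $|\eps|,|b|,|\xi|\le\delta$, and $E(x,\tau,V)=x+\eps^\sigma\xi=y$. Since $a$ is bounded and each $t_j$ is divisible by $\eps$, we have $\|V\|_\infty\le C\rho^{1/\sigma}$. Continuity is clear where $\rho>0$, and follows from this bound where $\rho=0$.
\end{proof}

For an interval $J=[s,s+\ell]\subset I$ with $\ell>0$ and for $u\in L^p$, let $S_Ju$ be the control equal to $\ell^{-1}u((t-s)/\ell)$ for $t\in J$ and to zero elsewhere. Put $\alpha=1-1/p\in[0,1)$.

\begin{lemma}[Rescaling]\label{lemma:rescale}
We have $\|S_Ju\|_p=\ell^{-\alpha}\|u\|_p$, and $S_Ju\in L^p$ depends continuously on $(s,\ell,u)$. For $0<T<1$,
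\begin{equation}\label{eq:concat}
F\big(S_{[0,1-T]}u+S_{[1-T,1]}v\big)=E\big(E(x_0,1-T,u),T,v\big)
\end{equation}
whenever the right side is defined.
\end{lemma}

\begin{proof}
The affine change of variable from $J$ to $I$ gives the norm. It also turns the equation in \eqref{eq:control} on $J$, with control $S_Ju$, into the equation in \eqref{eq:tau} with $\tau=\ell$ and control $u$. This proves \eqref{eq:concat}. For a fixed continuous $u$, continuity in $(s,\ell)$ follows from dominated convergence. Joint continuity follows because such $u$ are dense in $L^p$ and the linear operators $S_J$ have locally bounded norms.
\end{proof}

\subsection{The fibration theorem and its consequences}\label{sec:fibration}
We use the uniformization theorem of Hurewicz \cite{Hur}; see also \cite[Section 2.7]{Spanier}. It says that a continuous map $f$ into a paracompact Hausdorff space is a Hurewicz fibration provided that every point of the target has an open neighborhood $W$ for which $f:f^{-1}(W)\to W$ is one.

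\begin{thm}\label{thm:main}
Let $1\le p<\infty$. If $X_0=0$, or if $1-1/p<1/\sigma$, then $F:\Omega\to M$ is a Hurewicz fibration.
\end{thm}

\begin{proof}
Let $W$, $\eta$ and $V$ be as in Proposition \ref{prop:cross}. It suffices to find a continuous map $\Lambda:F^{-1}(W)\times W\to\Omega$ with
\begin{equation}\label{eq:slice}
F(\Lambda(u,y))=y,\qquad \Lambda(u,F(u))=u .
\end{equation}
Indeed, a homotopy $g:Z\times I\to W$ with initial lift $\tilde g_0$ is then lifted by $(\zeta,s)\mapsto\Lambda(\tilde g_0(\zeta),g(\zeta,s))$, and Hurewicz's theorem applies.

Write $z(u,T)=E(x_0,1-T,u)$. The set
\[
U=\{(u,T)\in L^p\times(-\eta,\eta): z(u,T)\text{ is defined and lies in }W\}
\]
is open and contains $F^{-1}(W)\times\{0\}$. Let $c(u)$ be the distance from $(u,0)$ to the complement of $U$ in $L^p\times\R$, for the norm $\|u\|_p+|T|$. This function is continuous, and positive on $F^{-1}(W)$. Given $u\in F^{-1}(W)$ and $y\in W$, put $r=|y-F(u)|<1$ and
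\[
T=c(u)\,r,\quad \tau=T\quad\text{if }X_0\neq0;\qquad\qquad
T=c(u)\,r^{1/\sigma},\quad \tau=0\quad\text{if }X_0=0 .
\]
In both cases $0\le T<c(u)$, so $(u,T)\in U$. We may therefore define
\[
v=V\big(z(u,T),y,\tau\big),\qquad \Lambda(u,y)=S_{[0,1-T]}u+S_{[1-T,1]}v ,
\]
where the last term is read as zero if $r=0$. If $r=0$, then $\Lambda(u,y)=u$. If $r>0$, then \eqref{eq:concat} gives $F(\Lambda(u,y))=E(z(u,T),T,v)$. This equals $E(z(u,T),\tau,v)=y$, since $E$ does not depend on its middle variable when $X_0=0$. So \eqref{eq:slice} holds.

By Lemma \ref{lemma:rescale}, the first term of $\Lambda$ is continuous everywhere and the second is continuous where $r>0$. It remains to show that the second term tends to zero as $(u,y)$ approaches a point where $r=0$. For $r>0$ we have
\begin{equation}\label{eq:cost}
\|S_{[1-T,1]}v\|_p\le C\,T^{-\alpha}\big(|y-z(u,T)|+\tau\big)^{1/\sigma}.
\end{equation}
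Near the point in question, $c$ lies between two positive constants, and $|z(u,T)-F(u)|\le LT$ for some constant $L$, because $E$ is locally Lipschitz.

If $X_0\ne0$, then $|y-z(u,T)|+\tau\le r+(L+1)T$ and $T$ is comparable to $r$. So \eqref{eq:cost} is at most a constant times $r^{1/\sigma-\alpha}$. If $X_0=0$, then $z(u,T)=F(u)$, $\tau=0$, and $T$ is comparable to $r^{1/\sigma}$. So \eqref{eq:cost} is at most a constant times $r^{(1-\alpha)/\sigma}$. In both cases the exponent is positive.
\end{proof}

For $\sigma>1$ the condition $1-1/p<1/\sigma$ means $p<\sigma/(\sigma-1)$, and for $\sigma=1$ it always holds. This proves the theorem of the Introduction.

\begin{remark}[Unbounded step]
The construction over $W$ uses only the brackets at the center of $W$. Hence, if $X_0=0$ or $p=1$, it is enough that H\"ormander's condition hold at each point, with no bound on the step.
\end{remark}

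\begin{remark}[Curves instead of controls]
Suppose that $X_1,\dots,X_d$ span a distribution of constant rank but are not independent. One may then prefer the space of curves $\gamma_u$, with the topology of $W^{1,p}(I,M)$. The pointwise least-norm control gives a continuous right inverse of the continuous map $u\mapsto\gamma_u$. So a homotopy can be lifted to controls and projected back, as in \cite{LM}, and the theorem holds for this space too.
\end{remark}

The topological input for the Serre-type theorems of \cite{BL} now follows as it does there.

\begin{cor}
Let $M$ be compact and connected, and let $1\le p<p_c$. Then the fibers of $F$ are all homotopy equivalent, and $\pi_k(F^{-1}(y))\simeq\pi_{k+1}(M)$ for all $y\in M$ and $k\ge0$.
\end{cor}

\begin{proof}
The fibers of a Hurewicz fibration over a path connected base are homotopy equivalent \cite{Spanier}. Since $M$ is compact, $\Omega=L^p$ is contractible, and the exact homotopy sequence gives the second claim.
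\end{proof}

\section{Appendix}
For completeness we prove the standard fact about differential equations that was used above.

\begin{lemma}\label{lemma:ode}
The domain of $E$ is open in $M\times\R\times L^p$, and $E$ is locally Lipschitz on it.
\end{lemma}

\begin{proof}
Embed $M$ as a closed submanifold of a Euclidean space, and let $\gamma_*$ solve \eqref{eq:tau} on $I$. Cut off the fields $X_i$ without changing them on a neighborhood $\mathcal N\subset M$ of $\gamma_*(I)$, and extend them to compactly supported fields on the ambient space. For the new fields all solutions exist on $I$, and those starting on $M$ stay on $M$. These fields are bounded and Lipschitz, so Gronwall's inequality gives a constant $K$ such that any two solutions satisfy
\[
\sup_I|\gamma-\tilde\gamma|\le K\big(|x-\tilde x|+|\tau-\tilde\tau|+\|u-\tilde u\|_1\big)\,e^{K(|\tau|+\|u\|_1)} .
\]
Since $\|\cdot\|_1\le\|\cdot\|_p$, data close to those of $\gamma_*$ give solutions that stay in $\mathcal N$, and so solve the original equation. The same estimate gives the Lipschitz bound.
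\end{proof}

\end{document}
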